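# Short proofs of the Gorenflo–Luchko–Yamamoto range and maximal regularity theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorenflo, Luchko and Yamamoto identified the range of the Riemann–Liouville integral on $L^2(0,T)$ as a fractional Sobolev space and proved maximal $L^2$-regularity for time-fractional diffusion. We derive both theorems from Plancherel's theorem by three short arguments: a reflection, a dilation and the expansion of a square. We use no interpolation theory, fractional powers of unbounded operators, Mittag-Leffler functions or Gronwall inequality. The proof also shows that the two natural norms on the range, once normalized, agree within a factor of 2 for every order and every interval.

## 1. The theorems

Fix $0<\alpha<1$ and $0<T<\infty$, and let $\|\cdot\|$ be the norm of $L^2(0,T)$. For $\beta>0$ set
$$J^\beta f(t)=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}f(s)\,ds .$$
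The beta integral gives $J^{1-\alpha}J^\alpha=J^\alpha J^{1-\alpha}=J^1$, so $J^\alpha$ is injective on $L^2(0,T)$. We write $\mathcal R(J^\alpha)$ for its range and $J^{-\alpha}$ for its inverse.

For an interval $I$ put
$$[v]_I^2=\iint_{I\times I}\frac{|v(t)-v(s)|^2}{|t-s|^{1+2\alpha}}\,ds\,dt,\qquad [v]=[v]_{(0,T)}.$$
The space $H^\alpha(0,T)$ has norm $(\|v\|^2+[v]^2)^{1/2}$. Functions on $(0,T)$ are extended by zero when necessary. Define
$$N(v)=\|t^{-\alpha}v\|,\qquad E(v)=[v]_{(-\infty,T)},\qquad c_\alpha=\Big(\int_{\mathbb R}\frac{|e^{ih}-1|^2}{|h|^{1+2\alpha}}\,dh\Big)^{1/2}.$$
Since $\int_{-\infty}^0(t-s)^{-1-2\alpha}ds=t^{-2\alpha}/(2\alpha)$ for $t>0$, we have
$$E(v)^2=[v]^2+\alpha^{-1}N(v)^2. \tag{1}$$

**Theorem 1 (range).**

**(a)** A function $v\in L^2(0,T)$ lies in $\mathcal R(J^\alpha)$ if and only if $E(v)<\infty$. In that case
$$E(v)\le c_\alpha\|J^{-\alpha}v\|\le 2E(v). \tag{2}$$

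**(b)** Explicitly,
$$\mathcal R(J^\alpha)=\begin{cases}H^\alpha(0,T),&\alpha<\frac12,\\[2pt] \{v\in H^{1/2}(0,T):\int_0^Tt^{-1}|v(t)|^2dt<\infty\},&\alpha=\frac12,\\[2pt] \{v\in H^\alpha(0,T):v(0)=0\},&\alpha>\frac12.\end{cases}$$
On this space $\|J^{-\alpha}v\|$ is equivalent to $\|v\|_{H^\alpha}$ if $\alpha\ne\frac12$, and to $\|v\|_{H^{1/2}}+\|t^{-1/2}v\|$ if $\alpha=\frac12$.

**(c)** Let $W$ be the span of the functions $\sin((k-\frac12)\pi t/T)$, $k\ge1$. Then $W$ is dense in $\mathcal R(J^\alpha)$ for these norms, and $J^{-\alpha}$ is the unique continuous extension of the Caputo derivative $\varphi\mapsto J^{1-\alpha}\varphi'$ from $W$.

In view of (c) we write $\partial_t^\alpha=J^{-\alpha}$.

Next let $\Omega\subset\mathbb R^n$ be a bounded smooth domain, and set
$$Au=-\sum_{j,k}\partial_j(a_{jk}\partial_ku),\qquad Bu=\sum_jb_j\partial_ju+cu .$$
Here $a_{jk}=a_{kj}\in C^1(\overline\Omega)$ are real and uniformly elliptic, and $b_j,c\in L^\infty(\Omega\times(0,T))$. Put
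$$\mathcal H=L^2(0,T;L^2(\Omega)),\qquad \mathcal D=L^2(0,T;H^2(\Omega)\cap H_0^1(\Omega)).$$

**Theorem 2 (maximal regularity).** For every $F\in\mathcal H$ there is exactly one $u\in\mathcal D\cap J^\alpha\mathcal H$ such that
$$\partial_t^\alpha u+Au-Bu=F .$$
With $C$ independent of $F$, it satisfies
$$\|u\|_{H^\alpha(0,T;L^2(\Omega))}+\|u\|_{L^2(0,T;H^2(\Omega))}\le C\|F\|_{\mathcal H}.$$

These statements cover all the theorems of [GLY]. In the arXiv numbering, Theorem 1(b) is their Theorem 2.1, and with (c) it gives their Theorem 3.2. Theorem 2 contains their Theorems 4.3 and 4.4, in which $b_j$ and $c$ are independent of time. The endpoint cases listed in [GLY] are immediate, since $J^0=I$ and $J^1$ is an isomorphism onto $\{v\in H^1(0,T):v(0)=0\}$.

One correction is necessary. At $\alpha=\frac12$, [GLY] states the norm equivalence without the term $\|t^{-1/2}v\|$. With the usual $H^{1/2}$ norm that statement is false, as Section 6 shows. The weighted norm is the one used in later work [Y, Propositions 2.1–2.2].

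## 2. Earlier proofs and what is new

**The range theorem.** The proof in [GLY], which builds on [GY], identifies $J^\alpha$ with a fractional power of a maximal accretive operator. It then applies the Heinz–Kato inequality and Fujiwara's description of the domains of fractional powers of $-d^2/dt^2$.

The simplest earlier route I know is the Fourier method of Jin, Lazarov and Pasciak [JLP, Theorems 2.1, 2.2, 3.1]; see also [K]. They bound $J^\alpha$ by extending the data so that suitable moments vanish and then splitting frequencies. They bound the fractional derivative using a Sobolev extension operator and the density of smooth functions with boundary conditions. Passing from their spaces to the three cases in (b) requires, in addition, the theory of extension by zero [G, §1.4.4].

**Maximal regularity.** The proof in [GLY] relies on the estimates of [SY], which use complete monotonicity of Mittag-Leffler functions. Lower-order terms then require smoothing estimates, a singular Gronwall inequality and an iteration. For the Schrödinger analogue, the recent paper [CEMY] replaces complete monotonicity by Mittag-Leffler asymptotics. Other approaches, which cover more general equations, use operator-valued multiplier theorems [Z], or coercivity with Galerkin approximation and weak limits [KRY].

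**What is new.** The contribution is the proof, which makes the following replacements.

| Step | Earlier tools | Here |
|---|---|---|
| Bound for $J^\alpha$ | Heinz–Kato, or moment correction and frequency splitting | $\lvert\xi\rvert\le\lvert\gamma+i\xi\rvert$ |
| Surjectivity and inverse bound | Heinz–Kato, or extension and density theorems | An explicit preimage, by one reflection |
| The three cases in (b) | Theorems quoted from Fujiwara or Grisvard | The triangle inequality for $v(t)$ and $v(\theta t)$ |
| The equation with $B=0$ | Mittag-Leffler estimates, multiplier theorems or Galerkin limits | Expanding a square |
| Lower-order terms | Smoothing, Gronwall and iteration | One Neumann series |

I have not seen the uniform bound (2) stated before.

Several ingredients are borrowed. The symbol of the exponentially damped fractional integral, and its positivity, are used by Picard, Trostorff and Waurick [PTW]; see also [TW, §2]. Proving maximal $L^2$-regularity by Plancherel's theorem goes back to de Simon [dS]. Even reflection is classical. Lemma 3 is a form of the known fractional Hardy inequality, for which [KMP] gives another elementary approach. The factor $1-\theta^{\alpha-1/2}$ in our proof also occurs in the sharp half-line constant [BD, FS].

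Apart from basic integration, Fourier and Hilbert space theory, we quote only the following stationary result. It is needed only for Theorem 2, and [GLY] uses it too.

> **(Ell)** The operator $A$ with domain $H^2(\Omega)\cap H^1_0(\Omega)$ is self-adjoint in $L^2(\Omega)$. It has an orthonormal basis of eigenfunctions with eigenvalues $0<\mu_1\le\mu_2\le\cdots$, and $\|v\|_{H^2(\Omega)}\le C\|Av\|_{L^2(\Omega)}$ on its domain. See [GT, Theorems 8.12 and 8.37].

## 3. Two Fourier identities

We use the unitary Fourier transform. For $V\in L^2(\mathbb R)$, Plancherel's theorem and scaling in $h$ give
$$[V]_{\mathbb R}^2=\iint_{\mathbb R^2}\frac{|e^{ih\xi}-1|^2}{|h|^{1+2\alpha}}|\widehat V(\xi)|^2\,d\xi\,dh=c_\alpha^2\int_{\mathbb R}|\xi|^{2\alpha}|\widehat V(\xi)|^2\,d\xi . \tag{3}$$
Both sides may be infinite.

For $\beta,\gamma>0$, let $K_\gamma^\beta$ be convolution on $\mathbb R$ with the integrable kernel $\mathbf 1_{t>0}\,e^{-\gamma t}t^{\beta-1}/\Gamma(\beta)$. Euler's integral $\int_0^\infty e^{-zt}t^{\beta-1}dt=\Gamma(\beta)z^{-\beta}$, valid for $\operatorname{Re}z>0$ with the principal branch, gives
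$$\widehat{K_\gamma^\beta g}(\xi)=(\gamma+i\xi)^{-\beta}\,\widehat g(\xi),\qquad g\in L^2(\mathbb R). \tag{4}$$

On $L^2(0,T)$ define
$$J_\gamma f=e^{-\gamma t}J^\alpha(e^{\gamma t}f).$$
If $g$ vanishes on $(-\infty,0)$, then $K_\gamma^\alpha g$ vanishes there too, and it equals $J_\gamma g$ on $(0,T)$. As $\gamma\downarrow0$ the kernel of $J_\gamma$ converges in $L^1(0,T)$ to that of $J^\alpha$. Hence $J_\gamma\to J^\alpha$ in operator norm.

## 4. Proof of Theorem 1

### Part (a)

Let $f\in L^2(0,T)$. By (3), (4) and $|\xi|\le|\gamma+i\xi|$,
$$E(J_\gamma f)\le[K_\gamma^\alpha f]_{\mathbb R}\le c_\alpha\|f\| .$$
Along some sequence $\gamma\downarrow0$ we have $J_\gamma f\to J^\alpha f$ almost everywhere. Fatou's lemma gives $E(J^\alpha f)\le c_\alpha\|f\|$, the first inequality in (2).

Conversely, let $v\in L^2(0,T)$ with $E(v)<\infty$. Reflect $v$ at $T$:
$$V(t)=v(T-|t-T|),\qquad t\in\mathbb R .$$
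Then $V\in L^2(\mathbb R)$ vanishes for $t<0$ and equals $v$ on $(0,T)$. The map $t\mapsto T-|t-T|$ does not increase distances, and it sends each of the half-lines $t<T$ and $t>T$ isometrically onto $(-\infty,T)$. Splitting $\mathbb R^2$ into the four corresponding quadrants gives
$$[V]_{\mathbb R}^2\le4E(v)^2 .$$
By (3), we may therefore define $g_\gamma\in L^2(\mathbb R)$ for every $\gamma\ge0$ by
$$\widehat{g_\gamma}=(\gamma+i\xi)^\alpha\,\widehat V .$$

For $\gamma>0$, (4) gives $K_\gamma^\alpha g_\gamma=V$ and $K_\gamma^1g_\gamma=K_\gamma^{1-\alpha}V$. The last function vanishes for $t<0$, which means that
$$\int_{-\infty}^te^{\gamma s}g_\gamma(s)\,ds=0\qquad(t<0).$$
Differentiating, we get $g_\gamma=0$ almost everywhere on $(-\infty,0)$. Thus $v=J_\gamma g_\gamma$ on $(0,T)$.

As $\gamma\downarrow0$, dominated convergence on the Fourier side gives $g_\gamma\to g_0$ in $L^2(\mathbb R)$. So $v=J^\alpha g_0$ on $(0,T)$, and by (3),
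$$c_\alpha\|J^{-\alpha}v\|\le c_\alpha\|g_0\|_{L^2(\mathbb R)}=[V]_{\mathbb R}\le2E(v).\qquad\square$$

### Part (b)

By (1), it remains to decide when $N(v)$ is finite. Apart from an end effect at $T$, dilation by $\theta$ multiplies $N$ by $\theta^{\alpha-1/2}$. This factor differs from 1 unless $\alpha=\frac12$, which yields the following lemma.

**Lemma 3.** Let $\alpha\ne\frac12$ and $v\in H^\alpha(0,T)$. If $\alpha>\frac12$, assume also that $v(t)\to0$ as $t\downarrow0$. Then
$$\frac{|2\alpha-1|}{2\alpha+1}\,N(v)\le[v]+2T^{-\alpha}\|v\| . \tag{5}$$

*Proof.* Suppose first that $N(v)<\infty$. For $0<\theta<1$ put $v_\theta(t)=v(\theta t)$. Then
$$N(v_\theta)=\theta^{\alpha-1/2}N(\mathbf 1_{(0,\theta T)}v),\qquad N(\mathbf 1_{(\theta T,T)}v)\le(\theta T)^{-\alpha}\|v\| .$$
Hence $N(v_\theta)$ differs from $\theta^{\alpha-1/2}N(v)$ by at most $\theta^{-1/2}T^{-\alpha}\|v\|$. It differs from $N(v)$ by at most $N(v-v_\theta)$. Therefore
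$$|1-\theta^{\alpha-1/2}|\,N(v)\le N(v-v_\theta)+\theta^{-1/2}T^{-\alpha}\|v\| .$$
Integrating over $0<\theta<1$ gives (5), because Cauchy–Schwarz and the substitution $s=\theta t$ show that
$$\Big(\int_0^1N(v-v_\theta)\,d\theta\Big)^2\le\int_0^T\!\!\int_0^t\frac{|v(t)-v(s)|^2}{t^{1+2\alpha}}\,ds\,dt\le[v]^2 .$$

In general, put $w_m=\min\{(|v|-1/m)_+,\,m\}$. This function is bounded, and if $\alpha>\frac12$ it vanishes near $0$. In both cases $N(w_m)<\infty$, so (5) holds for $w_m$. Since $[w_m]\le[v]$ and $0\le w_m\uparrow|v|$, monotone convergence gives (5) for $v$. $\square$

By (1) and $\|v\|\le T^\alpha N(v)$, the quantity $E(v)$ is equivalent to $\|v\|_{H^\alpha}+N(v)$. Part (a) now gives the three cases.

- If $\alpha=\frac12$, this is already the assertion.
- If $\alpha<\frac12$, Lemma 3 gives $N(v)\le C\|v\|_{H^\alpha}$ for every $v\in H^\alpha(0,T)$.
- If $\alpha>\frac12$, each $v\in H^\alpha(0,T)$ has a representative continuous on $[0,T]$. If $v(0)\ne0$, then $N(v)=\infty$. If $v(0)=0$, Lemma 3 gives $N(v)\le C\|v\|_{H^\alpha}$. $\square$

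The continuity in the last case is the standard embedding that gives meaning to $v(0)$. It also follows from (a). Indeed,
$$|tv(t)-sv(s)|\le T|v(t)-v(s)|+|t-s|\,|v(s)|,\qquad N(tv)\le T^{1-\alpha}\|v\|,$$
so $E(tv)<\infty$ and $tv\in\mathcal R(J^\alpha)$. For $\alpha>\frac12$ this makes $tv$ a convolution of two $L^2$ functions, hence continuous. By symmetry $(T-t)v$ is continuous, and so is the sum $Tv$.

### Part (c)

If $\varphi\in W$, then $\varphi=J^1\varphi'=J^\alpha J^{1-\alpha}\varphi'$, so $J^{-\alpha}\varphi=J^{1-\alpha}\varphi'$.

The derivatives $\varphi'$ are dense in $L^2(0,T)$, since the functions $\cos((k-\frac12)\pi t/T)$ form an orthogonal basis. The bounded operator $J^{1-\alpha}$ has dense range, since that range contains $J^1L^2\supset C_c^\infty(0,T)$. Hence $J^{-\alpha}W$ is dense in $L^2(0,T)$. By (2), $W$ is dense in $\mathcal R(J^\alpha)$ and $J^{-\alpha}$ is continuous there. $\square$

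## 5. Proof of Theorem 2

Let $\gamma>0$, to be chosen below. Put $U=e^{-\gamma t}u$ and $w=e^{-\gamma t}\partial_t^\alpha u$. The problem is equivalent to finding $w\in\mathcal H$ such that
$$U=J_\gamma w\in\mathcal D,\qquad w+AU-BU=e^{-\gamma t}F. \tag{6}$$

**Step 1: one mode.** The symbol $(\gamma+i\xi)^{-\alpha}$ has modulus at most $\gamma^{-\alpha}$ and positive real part. By (4) and Plancherel's theorem, every $f\in L^2(0,T)$ satisfies
$$\|J_\gamma f\|\le\gamma^{-\alpha}\|f\|,\qquad\operatorname{Re}(J_\gamma f,f)\ge0. \tag{7}$$
For $\mu>0$ the bounded operator $I+\mu J_\gamma$ is therefore coercive, and so it is invertible by the Lax–Milgram lemma. Expanding the square gives
$$\|f\|^2+\mu^2\|J_\gamma f\|^2\le\|f+\mu J_\gamma f\|^2. \tag{8}$$

**Step 2: the case $B=0$.** Let $G\in\mathcal H$, and use the subscript $k$ for coefficients in the eigenbasis of $A$. By (Ell), $\mathcal D$ consists of those $U\in\mathcal H$ with $\sum_k\mu_k^2\|U_k\|^2<\infty$. The equation $w+AJ_\gamma w=G$ reads
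$$(I+\mu_kJ_\gamma)w_k=G_k\qquad(k\ge1).$$
Step 1 determines each $w_k$ uniquely. Summing (8) over $k$ shows that $w\in\mathcal H$, that $U=J_\gamma w\in\mathcal D$, and that
$$\|w\|_{\mathcal H}^2+\|AU\|_{\mathcal H}^2\le\|G\|_{\mathcal H}^2. \tag{9}$$
Write $U=SG$ for this unique solution. The map $S$ is linear.

**Step 3: lower-order terms.** By ellipticity and $\mu_1>0$, the form $(AU,U)_{\mathcal H}$ controls $\|U\|^2_{L^2(0,T;H^1(\Omega))}$ on $\mathcal D$. So there is $M>0$, independent of $\gamma$, such that $\|BU\|_{\mathcal H}^2\le M(AU,U)_{\mathcal H}$. For $U=SG$, (7) and (9) give
$$\|BSG\|_{\mathcal H}^2\le M\|AU\|_{\mathcal H}\|J_\gamma w\|_{\mathcal H}\le M\gamma^{-\alpha}\|G\|_{\mathcal H}^2 .$$
Choose $\gamma^\alpha=4M$. Then $BS$ has norm at most $\frac12$ on $\mathcal H$.

By Step 2, $U$ solves (6) if and only if $U=SG$ for some $G\in\mathcal H$ with
$$(I-BS)G=e^{-\gamma t}F .$$
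The Neumann series gives exactly one such $G$, and $\|G\|_{\mathcal H}\le2\|F\|_{\mathcal H}$. This proves existence and uniqueness. For real data the solution is real, by uniqueness.

Undoing the weight in (9) gives
$$\|\partial_t^\alpha u\|_{\mathcal H}^2+\|Au\|_{\mathcal H}^2\le4e^{2\gamma T}\|F\|_{\mathcal H}^2 .$$
The second term controls $\|u\|^2_{L^2(0,T;H^2(\Omega))}$ by (Ell). The first controls
$$\|u\|_{H^\alpha(0,T;L^2(\Omega))}^2=\int_\Omega\|u(x,\cdot)\|_{H^\alpha(0,T)}^2\,dx$$
by Theorem 1, applied for almost every $x$. $\square$

## 6. The weight at $\alpha=\frac12$ cannot be dropped

Let $\alpha=\frac12$ and $v(t)=(t/T)^\varepsilon$ with $\varepsilon>0$. Then $\|v\|^2\le T$ and $N(v)^2=1/(2\varepsilon)$. Substituting $s=\theta t$ and using $1-\theta^\varepsilon\le\varepsilon|\log\theta|$, we obtain
$$[v]^2=\frac1\varepsilon\int_0^1\Big(\frac{1-\theta^\varepsilon}{1-\theta}\Big)^2d\theta\le\varepsilon\int_0^1\Big(\frac{\log\theta}{1-\theta}\Big)^2d\theta<\infty .$$
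Thus $v\in\mathcal R(J^{1/2})$, and $\|v\|_{H^{1/2}}$ stays bounded as $\varepsilon\downarrow0$. But $\|J^{-1/2}v\|\to\infty$ by (1) and (2). So the weighted term in Theorem 1(b) is necessary.
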